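# Reasoning About Randomized Strategies: One Goal Is Decidable, Two Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Strategy Logic* (SL) specifies multi-agent systems by quantifying explicitly over strategies. Its one-goal fragment SL[1G] allows any alternation of quantifiers and still has an elementary model-checking problem, but its strategies are deterministic. Concurrent games call for randomization. With randomized perfect-recall strategies the full logic is undecidable, and decidability was open even for probabilistic ATL, which has a single alternation.

We determine how goals may be combined without losing decidability. Model checking *one-goal Probabilistic Strategy Logic* is decidable, for arbitrary quantifier prefixes, LTL goals, and exact strict or non-strict thresholds. The procedure runs in 2ExpSpace regardless of the alternation, and in PSpace for a fixed sentence. In contrast, every Boolean connective that depends on two goals makes the problem undecidable.

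The property behind the theory of SL[1G], called *elementariness*, fails at exact thresholds. We replace it with *tagged values*, which record by an infinitesimal the first quantifier that cannot be instantiated optimally, and we show how to compute them.

## 1. Introduction

In the verification of open systems, one asks what some components can enforce against the others. *Alternating-time temporal logic* ATL\* [AHK02] expresses such questions for a coalition and its complement. *Strategy Logic* [CHP10, MMPV14] goes further by treating strategies as objects that can be quantified, shared, and bound to agents.

Mogavero, Murano, Perelli, and Vardi [MMPV14] asked which part of this power is computationally affordable. They proved that SL model checking is non-elementary, while for SL[1G], in which each quantifier prefix governs one temporal goal, it is 2ExpTime-complete. Their explanation is *elementariness*: the action of an existential strategy after a history need only depend on the actions of the earlier universal strategies after that same history. Boolean combinations of goals lose this property, and their model checking is non-elementary [BGM15].

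All these results concern deterministic strategies. This is a serious restriction, since already rock–paper–scissors has no deterministic equilibrium. *Probabilistic Strategy Logic* (PSL) [AKMMR19] removes it, at the price of undecidability under perfect recall. Decidability is regained there by allowing memoryless strategies only, although concurrent parity games may require infinite memory [dAH00]. This leaves a basic question: is there a decidable theory of alternating quantification over unrestricted randomized strategies?

We answer it positively. Consider the sentences
$$Q_1x_1\cdots Q_nx_n.\ \Pr[\psi]\bowtie c,$$
where the $x_l$ range over history-dependent randomized or pure strategies, $\psi$ is in LTL, and ${\bowtie}\in\{<,\le,\ge,>\}$. We call the logic obtained by nesting these sentences PSL[1G]. Our main result is that its model-checking problem is decidable in 2ExpSpace (Theorem 5.7). We also prove that nothing can be added at the level of Boolean connectives: a connective is decidable exactly when it depends on at most one goal (Corollary 5.8). Even replacing $\bowtie$ with equality is undecidable, for one fixed sentence with two quantifiers (Theorem 3.2).

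The difficulty lies at the threshold. The prefix determines a real value, obtained by nesting suprema and infima. When this value differs from $c$, elementariness survives (Theorem 4.8). When it equals $c$, truth depends on which optima are attained, and a later strategy may have to inspect an earlier one on unrelated histories (Theorem 4.9).

We refine the value to a *tagged value*, of the form $r$ or $r\pm\varepsilon_j$, where $\varepsilon_j$ is an infinitesimal error forced on the $j$-th quantifier. Tagged values satisfy a one-step equation. We then characterize the tags through finitely many auxiliary games, of which only the real values matter (Theorem 5.3). The key step shows that one strategy can be made exactly optimal for all the later quantifiers at once, by serving these games in rotation.

*Related works.* Probabilistic ATL (PATL) was introduced in [CL07]. Brice et al. [BHMST26a] defined its extension IRATL, in which coalition members randomize independently. They solved strict-threshold and almost-sure reachability and left the full logic open. Its qualitative fragment is settled in [BHMST26b]. Asadi, Brice, and Henzinger [ABH26] address one of the remaining threshold problems and list model checking of PATL and IRATL on concurrent games as open. Both are one-alternation cases of our procedure (Remark 5.9). We know of no earlier decidability result for exact thresholds with more alternations and unrestricted strategies.

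Several of our tools have precedents. Values of concurrent parity games are nested fixed points [dAM04], and our certificates adapt Martin's auxiliary game [Mar98] and fixed-point games on lattices [BKMP19]. Restricting a player to locally optimal moves and restarting nearly optimal strategies are established techniques for two players [GH10, BBL23]. The example in Theorem 4.9 follows the pattern of the non-determined games in [BBKO11]. Exact objectives were studied for turn-based games in [CFKSTU12], and undecidability for several objectives under deterministic strategies was proved in [CFKSW13].

*Outline.* Section 2 defines the logic, and Section 3 proves the undecidability result. Section 4 introduces tagged values and studies elementariness. Section 5 gives the decision procedure. Two supporting proofs are in Appendix A.

## 2. Probabilistic Strategy Logic

We use the framework of [MMPV14], with probabilities added as in [AKMMR19]. For a finite set $X$, we write $\Delta(X)$ for the set of probability distributions on $X$.

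### 2.1 Underlying framework

**Definition 2.1 (Stochastic Concurrent Game Structures).** A *stochastic CGS* is a tuple $\mathcal G=\langle \mathrm{AP},\mathrm{Ag},\mathrm{Ac},\mathrm{St},\lambda,\tau,s_0\rangle$. Its finite non-empty sets are those of atomic propositions, agents, actions, and states. The labeling is $\lambda:\mathrm{St}\to2^{\mathrm{AP}}$, and $s_0$ is the initial state. The transition function $\tau:\mathrm{St}\times\mathrm{Ac}^{\mathrm{Ag}}\to\Delta(\mathrm{St})$ is given by a table of rationals.

A *strategy* is a function $\mathrm{St}^+\to\Delta(\mathrm{Ac})$. It is *pure* if all its values are Dirac distributions. Strategies observe states only. Actions can be made observable by recording them in the states.

### 2.2 Syntax

Each variable is declared either *randomized* or *pure*. A *binding* $\flat$ maps every agent to a variable. A *quantification prefix* $\wp$ is a sequence of quantifiers $\langle\!\langle x\rangle\!\rangle$ (existential) and $[\![x]\!]$ (universal) on distinct variables.

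**Definition 2.2 (Syntax).** *Sentences* $\varphi$ and *goals* $\gamma$ are generated by
$$\varphi::=q\mid\neg\varphi\mid\varphi\wedge\varphi\mid\wp\,f(\gamma_1,\dots,\gamma_m),\qquad \gamma::=\flat\,\mathsf P_{\bowtie c}\,\psi .$$
Here $q\in\mathrm{AP}$, $f$ is a Boolean function, and $\wp$ quantifies all variables in the bindings of $\gamma_1,\dots,\gamma_m$. Moreover, ${\bowtie}\in\{<,\le,\ge,>\}$, $c\in\mathbb Q\cap[0,1]$, and $\psi$ is an LTL formula whose atoms are sentences. The fragment PSL[$f$] uses one fixed function $f$. When $f$ is the unary identity, we obtain PSL[1G].

### 2.3 Semantics

An assignment $\chi$ of strategies to variables and a binding $\flat$ define a Markov chain on histories. From a history $h$ ending in $s$, it moves to $ht$ with probability
$$\sum_{\mathsf d\in\mathrm{Ac}^{\mathrm{Ag}}}\tau(s,\mathsf d)(t)\prod_{\alpha\in\mathrm{Ag}}\chi(\flat(\alpha))(h)(\mathsf d(\alpha)).\tag{1}$$
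Thus, agents that share a strategy draw their actions independently.

**Definition 2.3 (Semantics).** The goal $\flat\,\mathsf P_{\bowtie c}\psi$ holds at $s$ under $\chi$ if, in the chain (1) started at $s$, the probability of $\psi$ is $\bowtie c$. An atom of $\psi$ holds at a position of a path if it holds, as a sentence, at the state in that position. Quantifiers range over all strategies of the declared sort and have their classical meaning. Propositions and connectives are interpreted as usual. We write $\mathcal G\models\varphi$ if $\varphi$ holds at $s_0$.

For instance,
$$\langle\!\langle x\rangle\!\rangle[\![y]\!]\langle\!\langle z\rangle\!\rangle(\alpha_1,x)(\alpha_2,y)(\alpha_3,z)\,\mathsf P_{\ge0.99}\,\mathsf{GF}\,\mathit{served}$$
asks for a protocol $x$ such that every traffic pattern $y$ admits a scheduler $z$ meeting the requirement. The logic SL[1G] is the case of deterministic transitions, pure variables, and $\mathsf P_{\ge1}$.

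## 3. Model-Checking Hardness

We show that testing a probability for equality is undecidable. Subsection 3.1 fixes the source problem, and Subsection 3.2 gives the reduction.

### 3.1 Chains of infinite words

Let $\Gamma=\{1,\dots,K\}$. Consider a finite graph $D$ without dead ends, with an initial vertex $r_1$ and edges labeled in $\Gamma\times\Gamma$. Its infinite paths from $r_1$ define a relation $R\subseteq\Gamma^\omega\times\Gamma^\omega$.

**Lemma 3.1 (Infinite Chains).** *Given $D$ and an ultimately periodic word $w^0$, it is undecidable whether there is an infinite chain $w^0\,R\,w^1\,R\,w^2\cdots$.*

*Proof.* Write the configurations of a deterministic Turing machine with a one-way infinite tape as infinite words. Each letter of the next configuration is determined by at most three adjacent letters of the current one. A graph that remembers the last letters can check this rule and forbid the halting state. Delete dead ends repeatedly. The initial vertex remains, since the blank word is related to itself. The initial configuration starts an infinite chain iff the machine does not halt. ∎

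### 3.2 Undecidability

We abbreviate the conjunction of the goals $\flat\,\mathsf P_{\ge c}\psi$ and $\flat\,\mathsf P_{\le c}\psi$ by $\flat\,\mathsf P_{=c}\psi$.

**Theorem 3.2 (Equality Hardness).** *Model checking the fixed sentence*
$$\varphi_{=}\;=\;\langle\!\langle x\rangle\!\rangle[\![y]\!](\alpha_1,x)(\alpha_2,x)(\beta,y)\,\mathsf P_{=1/2}\,\mathsf F\,\mathit{win}$$
*is undecidable, whichever sorts are given to $x$ and $y$.*

*Proof.* Take an instance of Lemma 3.1. Put $B=K+2$, $\eta=B^{-2}$, and $\langle w\rangle=\sum_{m\ge1}w_m\eta^m<1/2$. We use the following fact:

(U) If $\sum_{j\ge1}d_jB^{-j}=0$ for integers $|d_j|\le B-2$, then all $d_j$ are zero.

Indeed, the first non-zero term would exceed the remaining sum in absolute value.

Give an edge $e$ of $D$ labeled $(\ell,\ell')$ the weight $\omega(e)=2(\ell-\ell'/B)$. Add a separate vertex $r_0$ with a loop of weight $\ell$ for each $\ell\in\Gamma$. The states of the game are these vertices, two states $\mathit{init}$ and $\mathit{ctl}$, and two sinks $\mathit{win}$ and $\mathit{lose}$. Only the sink $\mathit{win}$ is labeled with the proposition $\mathit{win}$.

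The actions are $1,\dots,M$, where $M\ge2$ is large enough to name the edges leaving any vertex. Every action names some edge. The transitions are as follows, and all unassigned probability goes to $\mathit{lose}$.

- From the initial state $\mathit{init}$, go to $\mathit{ctl}$ with probability $1/2$ and to $\mathit{win}$ with probability $1/4-\langle w^0\rangle/2$.
- From $\mathit{ctl}$, go to $r_0$ if $\beta$ plays $1$. Otherwise, go to $\mathit{ctl}$, $r_1$, and $\mathit{win}$ with probabilities $1/B$, $1/2$, and $(1/2-1/B)/2$.
- From a vertex, go to $\mathit{lose}$ if $\beta$ plays $1$ and the actions of $\alpha_1,\alpha_2$ differ. Otherwise, let $e$ be the edge named by $\alpha_1$. Go to its target with probability $\eta$ and to $\mathit{win}$ with probability $(1-\eta)/2+\eta\,\omega(e)$.

All probabilities are rational. The last one lies strictly between $0$ and $1-\eta$, because $|\omega(e)|\le2K<(B^2-1)/2$. We prove that $\varphi_=$ holds iff an infinite chain exists.

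*[Only if].* Let $x$ be a witness. Call a history *reachable* if it has positive probability under some $y$. At a reachable $h$, the conditional probability $\theta(h)$ of winning does not depend on $y$, since $y$ can be changed on $h$ and its extensions alone.

Suppose that $h$ ends in a vertex. Fix $y$ on the proper extensions of $h$, and let $g_a>0$ be the probability of winning when the edge named by $a$ is taken. Comparing the actions $1$ and $2$ of $\beta$ at $h$ gives
$$\sum_a x(h)(a)^2g_a=\sum_a x(h)(a)\,g_a .$$
Hence $x(h)$ is Dirac. So $x$ selects one infinite path $e_1e_2\cdots$ from $h$, and iterating the transition rule gives
$$\theta(h)=\tfrac12+\sum_{m\ge1}\omega(e_m)\eta^m.\tag{2}$$

Let $h_t=\mathit{init}\cdot\mathit{ctl}^{\,t+1}$. Action $1$ of $\beta$ at $h_t$, together with (2), shows that $\theta(h_t)=1/2+\langle u^t\rangle$ for some $u^t\in\Gamma^\omega$. The transition from $\mathit{init}$ and (U) force $u^0=w^0$. Action $2$ at $h_t$ gives
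$$\langle u^t\rangle=\langle u^{t+1}\rangle/B+\langle w\rangle-\langle w'\rangle/B$$
for some $(w,w')\in R$. In base $B$, the letters of $u^t$ and $w$ occupy the even positions, and those of $u^{t+1}$ and $w'$ the odd ones. By (U), $w=u^t$ and $w'=u^{t+1}$. Thus the words $u^t$ form an infinite chain.

*[If].* Given a chain, let the pure strategy $x$ follow the path spelling $w^t$ from $h_tr_0$, and a path spelling $(w^t,w^{t+1})$ from $h_tr_1$. Define $\theta$ by (2) at vertices and by $1/2+\langle w^t\rangle$ at $h_t$. Let it be $1/2$, $1$, and $0$ at $\mathit{init}$, $\mathit{win}$, and $\mathit{lose}$, respectively. The same equations show that $\theta$ is a bounded martingale under every $y$. A sink is reached almost surely, so the probability of winning is $1/2$. ∎

Sharing is inessential. If $\alpha_2$ uses a second existential variable $x'$, the comparison gives $x'(h)(a)=1$ for each $a$ in the support of $x(h)$, which again forces purity.

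**Corollary 3.3 (Two-Goal Hardness).** *If $f$ depends on at least two arguments, model checking PSL[$f$] is undecidable.*

*Proof.* Write $f$ as a multilinear polynomial over $\mathbb F_2$. If it is affine, fix all but two of the arguments on which it depends. Otherwise, take a nonlinear monomial of least degree, set the arguments outside it to $0$, and set all but two of those inside it to $1$. In both cases, we obtain a function that depends on exactly two arguments.

Up to negating its arguments and its value, this function is conjunction or exclusive or. Both express $\mathsf P_{=1/2}$, the latter from $\mathsf P_{\ge1/2}$ and $\mathsf P_{>1/2}$. Goals include the constants $\mathsf P_{\ge0}$ and $\mathsf P_{<0}$ and are closed under negation. Negating the value and dualizing the prefix negates the sentence. Theorem 3.2 applies. ∎

## 4. Strategy Quantifications

We now turn to one goal. Subsection 4.1 recasts a sentence as a game, and Subsection 4.2 defines its tagged value. Subsection 4.3 develops the tools for reasoning one step at a time. Subsection 4.4 determines how much of elementariness remains.

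### 4.1 Prefix games

**Definition 4.1 (Prefix Games).** A *prefix game* consists of:

- a finite set $S$ of states, with priorities $\mathrm{pr}:S\to\{0,\dots,d-1\}$;
- *levels* $1,\dots,n$, each owned by Max or Min and equipped with a non-empty set $A_l$ of actions;
- a distribution $p(\cdot\mid s,a_1,\dots,a_n)\in\Delta(S)$ for every state and tuple of actions.

The objective $W\subseteq S^\omega$ contains the paths whose least priority occurring infinitely often is even. A strategy of level $l$ is a function $x_l:S^+\to A_l$.

The *dual* game exchanges the owners and adds one to all priorities. We use it to transfer statements between Max and Min. When a function of states is applied to a history, it is applied to the last state. For a function $z$ on histories, $z(h\cdot)$ denotes the vector of its values $z(ht)$.

Consider a sentence $\wp\flat\,\mathsf P_{\bowtie c}\psi$ whose subsentences have been evaluated. Replacing $\psi$ and $c$ with $\neg\psi$ and $1-c$ if needed, assume ${\bowtie}\in\{\ge,>\}$. There is a deterministic parity automaton for $\psi$ with $2^{2^{O(|\psi|)}}$ states and $2^{O(|\psi|)}$ priorities [VW94, Pit07]. Let $S$ be its product with $\mathrm{St}$.

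Introduce a level for each quantifier, owned by Max iff the quantifier is existential. Let $A_l$ be $\Delta(\mathrm{Ac})$ or its set of Dirac distributions, according to the sort, and define $p$ by (1). Histories of the product that follow the automaton correspond bijectively to histories of $\mathcal G$, and all others have probability zero. The sentence therefore holds iff
$$Q_1x_1\cdots Q_nx_n.\ \Pr\nolimits^{x_1,\dots,x_n}_s[W]\bowtie c,\tag{3}$$
where $s$ is the corresponding initial state of the product.

### 4.2 Tagged values

Fix formal infinitesimals $\varepsilon_1\gg\dots\gg\varepsilon_n>0$. That is, order $\mathbb R\oplus\mathbb R\varepsilon_1\oplus\dots\oplus\mathbb R\varepsilon_n$ lexicographically.

**Definition 4.2 (Tagged Numbers).** A *tagged number* is an element between $0$ and $1$ of one of the following forms, where $r$ is real:

- $r$, with tag $\infty$;
- $r-\varepsilon_j$, with tag $j$, for a Max level $j$;
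- $r+\varepsilon_j$, with tag $j$, for a Min level $j$.

The set $\mathbb V_l$ contains the tagged numbers with tag greater than $l$. In particular, $\mathbb V_n=[0,1]$.

For $0\le k\le n$, let $\pi_k$ erase the infinitesimal when its index exceeds $k$, and put $\operatorname{Re}=\pi_0$. We write $z\le_kz'$ for $\pi_kz\le\pi_kz'$, and use $=_k$ and $<_k$ accordingly. We call $k$ the *precision*. Vectors are compared coordinatewise.

The relation $\le_n$ is $\le$, and $\le_k$ implies $\le_{k'}$ for $k'\le k$. On $\mathbb V_l$, all relations $\le_k$ with $k\le l$ coincide with $\le_0$.

Let $j$ be a Max level and $X\subseteq\mathbb V_j$ be non-empty. Define $\operatorname{opt}_jX\in\mathbb V_{j-1}$ to be $\max X$ if this exists, and $(\sup\operatorname{Re}X)-\varepsilon_j$ otherwise. For a Min level, use $\min X$ or $(\inf\operatorname{Re}X)+\varepsilon_j$.

**Lemma 4.3 (Tagged Optima).** *Let $j\le k$ be a Max level, $X,X'\subseteq\mathbb V_j$ be non-empty, and $z\in\mathbb V_j$.*

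1. *$\operatorname{opt}_jX$ is the least upper bound of $X$ in $\mathbb V_{j-1}$, and its real part is $\sup\operatorname{Re}X$.*
2. *$\operatorname{opt}_jX\ge_kz$ iff $x\ge_kz$ for some $x\in X$. The same holds for $>_k$.*
3. *If each element of $X$ is $\le_k$ some element of $X'$, then $\operatorname{opt}_jX\le_k\operatorname{opt}_jX'$.*

*The dual statements hold for Min levels.*

*Proof.* All items are immediate when $X$ has a maximum. Otherwise, as there are finitely many tags, $r=\sup\operatorname{Re}X$ is not attained. The number $r-\varepsilon_j$ is the least element of $\mathbb V_{j-1}$ with real part $r$, which gives Items 1 and 3. In Item 2, each of the conditions is equivalent to $\operatorname{Re}z<r$. ∎

Let $V_n(x_{\le n};h)$ be the probability of $W$ in the chain started at $h$. Going backward, define
$$V_{l-1}(x_{<l};h)=\operatorname{opt}_l\{V_l(x_{\le l};h):x_l\text{ a strategy of level }l\}.$$
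We omit the strategies when they are clear. The number $V_l(h)\in\mathbb V_l$ depends only on their values on $h$ and its extensions. Since $W$ is prefix-independent, $V_0(h)$ depends only on the last state of $h$.

We call $\tilde v(s)=V_0(s)$ the *tagged value* of $s$, and $v(s)=\operatorname{Re}\tilde v(s)$ its *value*. Applying Lemma 4.3(2) and its dual to each quantifier gives the following.

**Corollary 4.4 (Thresholds).** *Statement (3) holds iff $\tilde v(s)\bowtie c$.*

### 4.3 Local reasoning

In one step, the owner of a level chooses an action and a vector of *promises*, one for each successor. Max may lower the previous promises, and Min may raise them. Formally, put
$$\Phi_n(s,a_{\le n};w)=\sum_tp(t\mid s,a_{\le n})\,w(t).$$
For a Max level $l$ and $w\in\mathbb V_{l-1}^S$, put
$$\Phi_{l-1}(s,a_{<l};w)=\operatorname{opt}_l\{\Phi_l(s,a_{\le l};w'):a_l\in A_l,\ w'\in\mathbb V_l^S,\ w'\le w\}.$$
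For a Min level, require $w'\ge w$ instead.

For $u\in[0,1]^S$, let $E_l(s,a_{\le l};u)$ be obtained from $\sum_tp(t\mid s,a_{\le n})u(t)$ by taking ordinary suprema and infima over $a_{l+1},\dots,a_n$, in the order of the prefix. This function of $u$ is monotone and $1$-Lipschitz in the maximum norm.

**Lemma 4.5 (One-Step Properties).** *For all $l$ and $k$, and all $w,w'\in\mathbb V_l^S$:*

1. *$\operatorname{Re}\Phi_l(s,a;w)=E_l(s,a;\operatorname{Re}w)$.*
2. *If $w\le_kw'$, then $\Phi_l(s,a;w)\le_k\Phi_l(s,a;w')$.*
3. *$V_l(h)=\Phi_l(h,x_{\le l}(h);V_l(h\cdot))$.*

The proof is in Appendix A.

A *tree* $T$ consists of a history $g$, its root, and some extensions of $g$, and is closed under taking prefixes down to $g$. Its *boundary* is $\partial T=\{ht\notin T:h\in T\}$. The subtree rooted at $h\in T$ is denoted by $T^h$. A tree is *winning* if all its infinite branches are in $W$, and *losing* if none is.

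The next lemma turns local inequalities into global ones, through any number of remaining quantifiers.

**Lemma 4.6 (Comparison).** *Fix $x_{\le l}$, a precision $k$, and a losing tree $T$. Let $z:T\cup\partial T\to\mathbb V_l$ be real-valued on $T$. Suppose that*
$$\Phi_l(h,x_{\le l}(h);z(h\cdot))\le_kz(h)\ \text{ for }h\in T,\qquad V_l\le_kz\ \text{ on }\partial T.$$
*Then $V_l\le_kz$ on $T$. Dually, the statement holds for winning trees with all inequalities reversed.*

*Proof.* Call $y$ *upward* if $y\ge\operatorname{Re}y$. Replace each $z(h)$ with the greatest element of $\mathbb V_l$ that is $=_kz(h)$. By Lemma 4.5(2), the hypotheses now hold with $\le$ in place of $\le_k$, and $z$ is upward on $T$. It thus suffices to prove the lemma for $k=n$ and for functions that are upward on $T$. We use downward induction on $l$. By passing to subtrees, it is enough to treat the root $g$.

*Case $l=n$.* The process $z$, stopped on $\partial T$, is a non-negative supermartingale. A path in $W$ must leave $T$, and from its exit point the probability of $W$ is at most $z$. Optional stopping gives $V_n(g)\le z(g)$.

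*Level $l+1$ belongs to Max.* An upward number cannot have tag $l+1$, so $z$ takes values in $\mathbb V_{l+1}$ on $T$. Given any $x_{l+1}$, let $z'=z$ on $T$ and $z'=V_{l+1}$ on $\partial T$. Then $z'\le z$, so the definition of $\Phi_l$ shows that $z'$ satisfies the hypotheses at level $l+1$. Hence $V_{l+1}(g)\le z(g)$ for every $x_{l+1}$, and so $V_l(g)\le z(g)$.

*Level $l+1$ belongs to Min.* Let $y\in\mathbb V_{l+1}$ be upward with $y\ge z(g)$. We construct $x_{l+1}$ and a function $z'\ge z$ with values in $\mathbb V_{l+1}$, starting from $z'(g)=y$.

Suppose that $z'(h)$ is defined and $h\in T$. Lemma 4.3(2) provides an action $a$ and a vector $w\ge z(h\cdot)$ in $\mathbb V_{l+1}^S$ such that
$$\Phi_{l+1}(h,x_{\le l}(h),a;w)\le z'(h).$$
If $ht\in T$ and $w(t)$ is not upward, then $\operatorname{Re}w(t)>\operatorname{Re}z(ht)$. In that case, replace $w(t)$ with a real number strictly between these two. The displayed inequality persists by monotonicity. Set $x_{l+1}(h)=a$ and $z'(h\cdot)=w$.

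At each $h\in\partial T$, we have $V_l(h)\le z'(h)$. By Lemma 4.3(2), we can define $x_{l+1}$ from $h$ on so that $V_{l+1}(h)\le z'(h)$. The inductive hypothesis now gives $V_l(g)\le V_{l+1}(g)\le y$.

If $z(g)\in\mathbb V_{l+1}$, take $y=z(g)$. Otherwise, $z(g)=r+\varepsilon_{l+1}$, and letting real numbers $y$ decrease to $r$ gives $\operatorname{Re}V_l(g)\le r$. Since $z(g)$ is the greatest element of $\mathbb V_l$ with real part $r$, we are done. ∎

Winning and losing trees will be obtained from fixed points. Let $Y\subseteq S$, and let $\Psi:[0,1]^Y\to[0,1]^Y$ be monotone and continuous. Its *parity value* is
$$\operatorname{val}\Psi=\nu y_0.\,\mu y_1.\,\nu y_2\cdots y_{d-1}.\ \Psi\big(t\mapsto y_{\mathrm{pr}(t)}(t)\big),$$
with greatest fixed points at even indices and least fixed points at odd ones.

Let $g$ be a history ending in $Y$, and let $u:gY^*\to[0,1]$. A history $h\in gY^*$ is *live* if $u$ is positive on all histories from $g$ to $h$, inclusive. We call $u$ a *lower certificate* for $\Psi$ at $g$ if:

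- $u(h)<\Psi(u(h\cdot))(h)$ for every live $h$;
- every infinite path through live histories is in $W$.

*Upper certificates* are dual. Liveness then means $u<1$, the inequality is reversed, and no live infinite path is in $W$.

**Lemma 4.7 (Certificates).** *Let $r\in[0,1]$. If $r=0$ or $r<(\operatorname{val}\Psi)(g)$, there is a lower certificate with $u(g)=r$. If $r=1$ or $r>(\operatorname{val}\Psi)(g)$, there is an upper certificate with $u(g)=r$.*

The proof is in Appendix A.

### 4.4 Elementariness and non-elementariness

Following [MMPV14], an *elementary dependence map* for Max specifies, for each Max level $l$ and history $h$, the action $x_l(h)$ as a function of the actions $x_j(h)$ at the Min levels $j<l$. Maps for Min are dual. We regard $E_0$ as an operator on $[0,1]^S$.

**Theorem 4.8 (Value Elementariness).** *We have $v=\operatorname{val}E_0$. For $c\in[0,1]$, if $v(s)>c$, an elementary dependence map for Max ensures $\Pr_s[W]>c$. If $v(s)<c$, one for Min ensures $\Pr_s[W]<c$.*

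*Proof.* Take $0<r<(\operatorname{val}E_0)(s)$ and a lower certificate $u$ with $u(s)=r$. Its live histories form a winning tree, on whose boundary $u$ vanishes. Lemma 4.6, with $l=k=0$, gives $v(s)\ge r$. Together with the dual argument, this proves $v=\operatorname{val}E_0$.

Now choose $r>c$. At a live $h$, the strict inequality $E_0(h;u(h\cdot))>u(h)$ lets Max choose each action, as a function of the earlier ones, so that $\sum_tp(t\mid h,a)\,u(ht)>u(h)$. These choices form an elementary dependence map. Lemma 4.6, with $l=n$, shows that it ensures probability at least $r$. The case of Min is dual. ∎

**Theorem 4.9 (Threshold Non-Elementariness).** *There are a stochastic CGS and a PSL[1G] sentence that holds in it but has no elementary witness.*

*Proof.* The initial state leads to states $a$ and $b$, each with probability $1/2$. Two agents bound to $x$ play at $a$, and two agents bound to $y$ play at $b$. If both agents of the pair play $0$, the state repeats. The pair *succeeds* if exactly one plays $1$, and *fails* if both do. Repeating forever also counts as failure.

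At $a$, success leads to a sink $\mathit{win}$ and failure to a sink $\mathit{lose}$. At $b$, the sinks are exchanged. Label $b$ and $\mathit{win}$ with $q$. If $e(x)$ and $e(y)$ denote the conditional probabilities of failure, then
$$\Pr[\mathsf{FG}\,q]=\tfrac12\big(1-e(x)+e(y)\big).$$
Both probabilities range exactly over $(0,1]$. They are positive, because the first time a strategy can play $1$, both agents may do so. Always playing $1$ with probability $\rho>0$ gives failure probability $\rho/(2-\rho)$.

Hence $[\![y]\!]\langle\!\langle x\rangle\!\rangle\flat\,\mathsf P_{\ge1/2}\,\mathsf{FG}\,q$ holds, and its tagged value is $1/2+\varepsilon_1$. Under an elementary dependence map, however, fixing $y$ on the histories through $a$ fixes $e(x)>0$. We can then choose $y$ on the histories through $b$ so that $e(y)<e(x)$. ∎

## 5. Model-Checking Procedures

Theorem 4.8 provides the values, so it remains to compute the tags. Let
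$$S_i=\{s\in S:\tilde v(s)=_iv(s)\}$$
be the set of states with tag greater than $i$. We compute the chain $S=S_0\supseteq S_1\supseteq\dots\supseteq S_n$ in order. Subsection 5.1 characterizes $S_i$ in terms of the earlier sets. Subsections 5.2 and 5.3 prove this characterization, and Subsection 5.4 derives the algorithm.

By duality, we assume until the end of Subsection 5.3 that $i$ is a Max level.

### 5.1 Tight games

For a candidate set $Y\subseteq S_{i-1}$, define the initial promises by
$$w_0(t)=\begin{cases}v(t)&\text{if }t\in Y,\\ \max\{0,\,v(t)-\varepsilon_i\}&\text{if }t\in S_{i-1}\setminus Y,\\ \tilde v(t)&\text{if }t\notin S_{i-1}.\end{cases}$$
This vector is determined by $v$, $Y$, and $S_1,\dots,S_{i-1}$. It satisfies
$$w_0(t)\le\tilde v(t)\ \text{ for }t\notin Y,\qquad\text{and}\qquad w_0=_i\tilde v\ \text{ if }Y=S_i.\tag{4}$$
We call $Y$ *balanced* if $\Phi_0(s;w_0)=_iv(s)$ for all $s\in Y$.

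A later strategy may need to be optimal at a lower precision than an earlier one. To record this, define a *schedule* to be a possibly empty sequence $\kappa=(k_1,\dots,k_j)$ with $i\ge k_1\ge\dots\ge k_j\ge j$, and put $k_0=i$. Prefixes of schedules are schedules, and there are at most $4^n$ schedules.

**Definition 5.1 (Tight Plays).** Let $Y$ be balanced. A *tight play* for $\kappa$ at $s\in Y$ is a sequence $m=(a_1,w_1),\dots,(a_j,w_j)$, with $a_l\in A_l$ and $w_l\in\mathbb V_l^S$, such that for $1\le l\le j$:

- **(T1)** $w_l\le_{k_l}w_{l-1}$ if $l$ belongs to Max, and $w_l\ge_{k_l}w_{l-1}$ if it belongs to Min;
- **(T2)** $\Phi_l(s,a_{\le l};w_l)=_{k_l}v(s)$.

A state $t$ *survives* $m$ if $t\in Y$ and $w_l(t)=_{k_l}v(t)$ for all $l\le j$.

Every tight play for a proper prefix of $\kappa$ can be extended. Indeed, $\Phi_{l-1}(s,a_{<l};w_{l-1})=_{k_l}v(s)$, and Lemma 4.3(2) supplies a move attaining this optimum at precision $k_l$.

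For $u\in[0,1]^Y$, define
$$u[m](t)=\begin{cases}u(t)&\text{if }t\text{ survives }m,\\ \operatorname{Re}w_j(t)&\text{otherwise.}\end{cases}$$
In the *tight game* for $\kappa$ at $s$ with continuation $u$, the owners of levels $1,\dots,j$ build a tight play $m$ in turn. The payoff to Max is $E_j(s,a_{\le j};u[m])$. Let $\Psi_\kappa(u)(s)$ be the value of this game, that is, the corresponding nesting of $j$ real suprema and infima. The available moves do not depend on $u$, so $\Psi_\kappa$ is monotone and $1$-Lipschitz.

**Definition 5.2 (Self-Support).** A set $Y\subseteq S_{i-1}$ is *self-supporting* if it is balanced and $\operatorname{val}\Psi_\kappa\ge v$ on $Y$ for every schedule $\kappa$.

**Theorem 5.3 (Tag Characterization).** *$S_i$ is the largest self-supporting subset of $S_{i-1}$.*

Below, $m^h$ denotes a tight play at the last state of $h$, and $w^h_l$ denotes its $l$-th vector of promises.

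### 5.2 Necessity

**Lemma 5.4 (Necessity).** *The set $S_i$ is self-supporting.*

*Proof.* Let $Y=S_i$. By (4) and Lemma 4.5, we have $\Phi_0(s;w_0)=_i\tilde v(s)=_iv(s)$ for $s\in Y$. Thus $Y$ is balanced.

Suppose that $(\operatorname{val}\Psi_\kappa)(s)<v(s)$ for some $s\in Y$ and $\kappa=(k_1,\dots,k_j)$. Take an upper certificate $u$ with $u(s)<v(s)$. Let $T_0\subseteq sY^*$ contain the histories on all of whose non-empty prefixes $u<v$. These are live, so $T_0$ is losing. For every $h\in T_0$, fix a strategy of Min in the tight game for $\kappa$ at $h$, with continuation $u(h\cdot)$, that keeps the payoff below $u(h)$.

We construct strategies $x_1,\dots,x_j$ and trees $T_0\supseteq T_1\supseteq\dots\supseteq T_j$ rooted at $s$. At stage $l$, each $h\in T_l$ carries a tight play $m^h$ for $(k_1,\dots,k_l)$. Its actions are $x_{\le l}(h)$, and its Min moves follow the strategy fixed at $h$. We maintain the following for $h\in T_l$ and $t\in S$:

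- **(a)** $V_l(h)=_{k_l}v(h)$;
- **(b)** $V_l(ht)\le_{k_l}w^h_l(t)$;
- **(c)** $ht\in T_l$ iff $ht\in T_0$ and $t$ survives $m^h$.

For $l=0$, these follow from (4). Let $l\ge1$ and $k=k_l$.

*Level $l$ belongs to Max.* By (a) and Lemma 4.3(2), choose $x_l$ with $V_l(s)=_kv(s)$. Let $T_l$ contain the histories of $T_{l-1}$ on all of whose non-empty prefixes $V_l=_kv$. For $h\in T_l$, extend $m^h$ with the action $x_l(h)$ and the promises $w_l^h=V_l(h\cdot)$. Condition (T1) follows from $V_l\le V_{l-1}$ and (b). Condition (T2) follows from Lemma 4.5(3). The three invariants hold by construction.

*Level $l$ belongs to Min.* For $h\in T_{l-1}$, extend $m^h$ using the fixed strategy of Min. Define $T_l$ from the root by (c), and let $x_l(h)$ be the chosen action on $T_l$. For $h\in T_l$ and $ht\in\partial T_l$, the previous invariant (b) and (T1) give $V_{l-1}(ht)\le_kw^h_l(t)$. We can therefore define $x_l$ from $ht$ on so that $V_l(ht)\le_kw^h_l(t)$.

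Apply Lemma 4.6 to the losing tree $T_l$, with $z=v$ on $T_l$ and $z(ht)=w^h_l(t)$ on its boundary. The local hypothesis follows from (T2), since $z(h\cdot)=_kw^h_l$. We obtain $V_l\le_kv$ on $T_l$. As $V_l\ge V_{l-1}=_kv$ there, (a) holds. Invariant (b) follows from (a) on $T_l$, and from the choice of $x_l$ on the boundary.

Finally, apply Lemma 4.6 to $T_j$ at precision $0$, with $z(s)=u(s)$ and $z(h\cdot)=u(h\cdot)[m^h]$ for $h\in T_j$. Then $z=u$ on $T_j$, and the strategies of Min give the local hypothesis.

To check the boundary, let $ht\in\partial T_j$. If $t$ does not survive, then $z(ht)=\operatorname{Re}w^h_j(t)$. If it does, then $ht\notin T_0$, so $z(ht)=u(ht)\ge v(t)=\operatorname{Re}w^h_j(t)$. In both cases, (b) gives $\operatorname{Re}V_j(ht)\le z(ht)$.

We conclude that $\operatorname{Re}V_j(s)\le u(s)<v(s)$, which contradicts (a). ∎

### 5.3 Sufficiency

Let $Y$ be self-supporting, and fix $s\in Y$. We must prove that $s\in S_i$.

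The obstacle is that an early strategy of Max is fixed before the later strategies and their precisions are known. It must therefore be good for all schedules at once. We achieve this by dividing the histories into phases.

*Phases.* Fix a sequence $\kappa^1,\kappa^2,\dots$ in which every schedule occurs infinitely often. The history $s$ starts a phase of rank $1$. Whenever $g$ starts a phase of rank $N$, take a lower certificate $u$ for $\Psi_{\kappa^N}$ at $g$ with
$$u(g)=\max\{0,\,v(g)-2^{-N}\}.$$
It exists by self-support and Lemma 4.7. The phase consists of $g$ and the live histories of $u$. If $h$ belongs to the phase, $t\in Y$, and $ht$ does not belong to it, then $ht$ starts a phase of rank $N+1$. This partitions $sY^*$. By the definition of a certificate,

(P) every path in $sY^\omega$ that meets only finitely many phases is in $W$.

*The plan.* Consider $h\in sY^*$, a schedule $(k_1,\dots,k_l)$ with $l$ a Max level, and a tight play for $(k_1,\dots,k_{l-1})$ at $h$. The *plan* prescribes a tight extension of this play, as follows.

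Suppose that $h$ is live in its phase, which has rank $N$ and certificate $u$. In the tight game for $\kappa^N$ at $h$ with continuation $u(h\cdot)$, Max has a strategy ensuring a payoff above $u(h)$. The plan follows one such strategy as long as $(k_1,\dots,k_l)$ is a prefix of $\kappa^N$ and the earlier moves agree with that strategy. In all other cases, it prescribes an arbitrary tight extension.

The prescription at level $l$ does not depend on later precisions. Moreover, the phases depend only on the history of states, so all levels agree on them.

*Configurations.* A *configuration* for $\kappa=(k_1,\dots,k_l)$ consists of strategies $x_{\le l}$, a tree $T\subseteq sY^*$, and a tight play $m^h$ for $\kappa$ at each $h\in T$, such that:

- **(C1)** the actions of $m^h$ are $x_{\le l}(h)$, and its Max moves follow the plan at $h$;
- **(C2)** $ht\in T$ iff $t$ survives $m^h$;
- **(C3)** $V_l(ht)\ge_{k_l}w^h_l(t)$ whenever $ht\notin T$.

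By (4), the tree $sY^*$ is a configuration for the empty schedule.

**Lemma 5.5 (Rotation).** *In every configuration, $\operatorname{Re}V_l\ge v$ on $T$.*

*Proof.* First, let $g\in T$ start a phase of rank $N$ with $\kappa^N=\kappa$ and certificate $u$. We claim that
$$\operatorname{Re}V_l(g)\ge v(g)-2^{-N}.\tag{5}$$
This is trivial if $u(g)=0$. Otherwise, the live histories of $u$ in $T^g$ form a winning tree $T'$. Put $z(g)=u(g)$ and $z(h\cdot)=u(h\cdot)[m^h]$ for $h\in T'$, so that $z=u$ on $T'$.

The plan ensures $E_l(h,x_{\le l}(h);z(h\cdot))>z(h)$ on $T'$. At a boundary history $ht$, either $t$ survives and $z(ht)=0$, or (C3) gives $\operatorname{Re}V_l(ht)\ge z(ht)$. Lemma 4.6 at precision $0$ proves (5).

Now fix $N$, and put $\delta=2^{-N}$. Let $G$ be the set of histories in $T$ that start a phase with schedule $\kappa$ and rank at least $N$. By (5), $\operatorname{Re}V_l\ge v-\delta$ on $G$.

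For $g\in T\setminus G$, let $T''$ contain the histories of $T^g$ that are reached from $g$ without meeting $G$. A branch of $T''$ meets only finitely many phases, since $\kappa$ recurs infinitely often. By (P), the tree $T''$ is winning. Put
$$z(g)=\max\{0,\,v(g)-\delta\},\qquad z(ht)=\max\{0,\,\operatorname{Re}w^h_l(t)-\delta\}\quad(h\in T'').$$
By (C2), $z=\max\{0,v-\delta\}$ at all histories of $T$ where it is defined.

We have $E_l(h,x_{\le l}(h);\operatorname{Re}w^h_l)=v(h)$ by (T2), or by balance if $l=0$. As $E_l$ is non-negative and $1$-Lipschitz, it follows that $E_l(h,x_{\le l}(h);z(h\cdot))\ge z(h)$ on $T''$. A boundary history lies either in $G$ or outside $T$, so $\operatorname{Re}V_l\ge z$ there by (5) or (C3).

Lemma 4.6 yields $\operatorname{Re}V_l(g)\ge v(g)-\delta$. This now holds for all $g\in T$, and $N$ was arbitrary. ∎

**Lemma 5.6 (Exactness).** *In every configuration, $V_l\ge_kv$ on $T$ for all $k\le k_l$.*

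*Proof.* We use induction on $k$ and, for fixed $k$, downward induction on $l$. If $k\le l$, the claim is Lemma 5.5, since $V_l$ takes values in $\mathbb V_l$.

Let $k>l$. The outer induction gives
$$V_l\ge_{k-1}v\quad\text{on }T.\tag{6}$$
If $k$ is a Min level, then (6) already implies $V_l\ge_kv$, because the tag $k$ can only increase a number. So assume that $k$ is a Max level, and fix $g\in T$. We extend the configuration, from $g$ on, to the schedule $(k_1,\dots,k_l,k)$.

*Level $l+1$ belongs to Max.* At each $h\in T^g$, extend $m^h$ according to the plan. Let $T'\subseteq T^g$ be the tree rooted at $g$ that is defined by (C2) for the extended plays. On $T'$, let $x_{l+1}$ play the prescribed actions.

For $h\in T'$ and $ht\in\partial T'$, we claim that $V_l(ht)\ge_kw^h_{l+1}(t)$. If $ht\notin T$, this follows from (C3) and (T1). If $ht\in T$, then $t$ survived the first $l$ moves but not the last one, so $w^h_{l+1}(t)<_kv(t)$. Using (6), we get
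$$\pi_kw^h_{l+1}(t)\le v(t)-\varepsilon_k\le\pi_kV_l(ht).$$

By Lemma 4.3(2), we can define $x_{l+1}$ from each boundary history on so that (C3) holds. We have built a configuration of length $l+1$. The inner induction gives $V_l(g)\ge V_{l+1}(g)\ge_kv(g)$.

*Level $l+1$ belongs to Min.* Suppose that $V_l(g)<_kv(g)$. By Lemma 4.3(2), some $x_{l+1}$ satisfies $V_{l+1}(g)<_kv(g)$. Let $T'$ contain those $h\in T^g$ such that $V_{l+1}\le_kv$ on all histories from $g$ to $h$. For $h\in T'$, extend $m^h$ with the action $x_{l+1}(h)$ and the promises
$$w^h_{l+1}(t)=\begin{cases}v(t)&\text{if }ht\in T',\\ V_{l+1}(ht)&\text{otherwise.}\end{cases}$$

We check that this move is tight. If $ht\in T$, then $w^h_{l+1}(t)\ge_kv(t)=_kw^h_l(t)$. If $ht\notin T$, then $w^h_{l+1}(t)\ge V_l(ht)\ge_kw^h_l(t)$ by (C3). This proves (T1).

Write $\phi=\Phi_{l+1}(h,x_{\le l+1}(h);w^h_{l+1})$. By the definition of $\Phi_l$, (T1), and Lemma 4.5(2),
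$$\phi\ge\Phi_l(h,x_{\le l}(h);w^h_{l+1})\ge_k\Phi_l(h,x_{\le l}(h);w^h_l)=_kv(h).$$
For the converse inequality, (6) and the definition of $T'$ give $V_{l+1}=_{k-1}v$ on $T'$. Hence $w^h_{l+1}=_{k-1}V_{l+1}(h\cdot)$. By Lemma 4.5(2) and (3),
$$\phi=_{k-1}V_{l+1}(h)=_{k-1}v(h).$$
Since $k$ is a Max level, this implies $\phi\le_kv(h)$. Thus (T2) holds.

Conditions (C1) and (C3) hold by construction. So does (C2), because $ht\in T\setminus T'$ implies $w^h_{l+1}(t)>_kv(t)$. The inner induction now gives $V_{l+1}(g)\ge_kv(g)$, a contradiction. ∎

*Proof of Theorem 5.3.* By Lemma 5.4, $S_i$ is self-supporting. Let $Y$ be any self-supporting set, and let $s\in Y$. Lemma 5.6, applied to the empty schedule with $k=i$, gives $\tilde v(s)\ge_iv(s)$. The tag of $s$ is at least $i$, and $i$ is a Max level, so $\tilde v(s)\le_iv(s)$ as well. Hence $s\in S_i$. ∎

### 5.4 PSL[1G] model checking

We use the following consequence of the parallel algorithm of Renegar [Ren92, Theorem 1.1] and the standard simulation of parallel time by space. A prenex sentence over the ordered field of reals, of length $L$ and with $b$ quantifier blocks, can be decided in space $L^{O(b)}$. Polynomials are written here as sums of monomials, with exponents in unary.

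**Theorem 5.7 (PSL[1G] Model Checking).** *Whether $\mathcal G\models\varphi$, for $\varphi$ in PSL[1G], is decidable in space $|\mathcal G|^{2^{O(|\varphi|)}}$. The problem is thus in 2ExpSpace, and in PSpace for every fixed sentence.*

*Proof.* Evaluate the subsentences at all states, from the innermost outward. For each quantified one, construct the prefix game of Subsection 4.1. Its action sets are simplices or their sets of vertices, and its transition probabilities are polynomials. Let $N\ge n,d$ bound the size of its description.

Encode a tagged number by its real part and its tag. All objects used in Theorem 5.3 are then first-order definable over the reals:

1. The functions $\Phi_l$ and $E_l$ are obtained from $p$ by at most $n$ applications of $\operatorname{opt}$, supremum, or infimum.
2. The vector $v=\operatorname{val}E_0$ is obtained by $d$ further least or greatest fixed points. Each is defined as the fixed point that lies below, or above, all the others.
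3. Given $Y$, $\kappa$, and $S_1,\dots,S_{i-1}$, the vector $w_0$, balance, tightness, and survival are Boolean conditions on these objects.
4. The operator $\Psi_\kappa$ needs at most $n$ further suprema and infima, and $\operatorname{val}\Psi_\kappa$ needs $d$ further fixed points.

These definitions have nesting depth $O(n+d)$. Each uses the earlier relations at most $N^{O(1)}$ times and adds a bounded number of quantifier alternations. Every test in Definition 5.2 is therefore a sentence of length $N^{O(n+d)}$ with $O(n+d)$ quantifier blocks. It can be decided in space $N^{O((n+d)^2)}$.

For $i=1,\dots,n$, enumerate the subsets of $S_{i-1}$ and the schedules, and compute the union of the self-supporting sets. Use the dual game when $i$ belongs to Min. By Theorem 5.3, this union is $S_i$. All tags are then known. One more query compares $v(s)$ with $c$, and Corollary 4.4 gives the answer.

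Finally, $n\le|\varphi|$, $d=2^{O(|\varphi|)}$, and $N=|\mathcal G|^{O(1)}\cdot2^{2^{O(|\varphi|)}}$. The stated bound follows. ∎

If $f$ depends on at most one argument, then $f(\gamma_1,\dots,\gamma_m)$ is equivalent to a single goal. Together with Corollary 3.3, we obtain the complete classification.

**Corollary 5.8 (Decidability Frontier).** *For every Boolean function $f$, model checking PSL[$f$] is decidable iff $f$ depends on at most one argument.*

**Remark 5.9 (Coalition Logics).** A coalition that randomizes independently is a block of existential quantifiers. A coalition $C$ with shared randomness is a single Max level with action set $\Delta(\mathrm{Ac}^C)$, to which the same proof applies. Almost-sure winning means $\tilde v(s)=1$, and limit-sure winning means $v(s)=1$. Hence the probabilistic modalities of PATL and IRATL, with comparisons in $\{<,\le,\ge,>\}$, are decidable, and remain so with full LTL goals. More generally, decidability holds for prefix games whose action sets and transition probabilities are semialgebraic over $\mathbb Q$.

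## 6. Conclusion

For deterministic strategies, Mogavero, Murano, Perelli, and Vardi singled out the one-goal fragment because it keeps model checking elementary. For randomized strategies, we have shown that the same restriction is exactly what a Boolean connective must satisfy for model checking to be decidable. The reason is different. Elementariness fails at the threshold, but the dependence between quantifiers that remains is summarized by one computable tag per state.

We have not determined the exact complexity. The problem is 2ExpTime-hard, as it contains model checking of SL[1G] [MMPV14], while our upper bound is 2ExpSpace. It also remains open whether tags can be computed for mean-payoff or lexicographic goals under arbitrary prefixes. Our rotation argument uses the fact that a phase that never ends is won outright, and this would need a replacement in those settings.

## Appendix A. Proofs of Section 4

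*Proof of Lemma 4.5.* We prove each item by downward induction on $l$. For $l=n$, Items 1 and 2 are immediate, and Item 3 is the Markov property. In the inductive step, assume by duality that $l+1$ is a Max level.

*Item 1.* The real parts of the vectors $y\in\mathbb V_{l+1}^S$ with $y\le w$ are at most $\operatorname{Re}w$ and come arbitrarily close to it. Indeed, one can take $y(t)=\max\{0,\operatorname{Re}w(t)-\delta\}$ for any real $\delta>0$. The claim follows from Lemma 4.3(1) and the monotonicity and continuity of $E_{l+1}$.

*Item 2.* For $k\le l$, use Item 1. Let $k\ge l+1$, and let $y\le w$ be in $\mathbb V_{l+1}^S$. Put $y'(t)=\min\{y(t),w'(t)\}$.

If $w'(t)<y(t)$, then $w'(t)<y(t)\le w(t)\le_kw'(t)$, so $w'(t)=_ky(t)$. As $k\ge l+1$, this forces $w'(t)\in\mathbb V_{l+1}$. Therefore $y'\in\mathbb V_{l+1}^S$, $y'\le w'$, and $y'=_ky$. The inductive hypothesis and Lemma 4.3(3) give the claim.

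*Item 3.* From $h$ on, a strategy $x_{l+1}$ consists of an action at $h$ and of independent choices on the subtrees rooted at the histories $ht$. Each resulting vector $V_{l+1}(h\cdot)$ is at most $V_l(h\cdot)$. Conversely, by Lemma 4.3(2), every $y\in\mathbb V_{l+1}^S$ with $y\le V_l(h\cdot)$ is dominated by such a vector.

By the inductive hypothesis and Item 2, each element of either set defining $V_l(h)$ and $\Phi_l(h,x_{\le l}(h);V_l(h\cdot))$ is thus dominated by an element of the other. Lemma 4.3(3) shows that the two optima coincide. ∎

*Proof of Lemma 4.7.* By duality, it suffices to treat lower certificates. For $r=0$, take $u=0$.

For $r>0$, consider the following deterministic parity game on the positions $Y\times(0,1]$, where $(s,r)$ has priority $\mathrm{pr}(s)$. At $(s,r)$, Max chooses $w\in[0,1]^Y$ with $r<\Psi(w)(s)$. Min then chooses $t$ with $w(t)>0$, and the game moves to $(t,w(t))$. A player who cannot move loses.

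Let $\mathrm{Pre}(X)$ be the set of positions from which Max can force the next position into $X$. In a parity game on an arbitrary arena with finitely many priorities, Max wins from
$$\nu X_0.\,\mu X_1.\,\nu X_2\cdots X_{d-1}.\ \mathrm{Pre}\big(\{(t,r):(t,r)\in X_{\mathrm{pr}(t)}\}\big)$$
(see [EJ91, Wal02]).

For $y\in[0,1]^Y$, put ${\downarrow}y=\{(s,r):0<r<y(s)\}$. We have ${\downarrow}\Psi(y)\subseteq\mathrm{Pre}({\downarrow}y)$, because by continuity Max can choose $w=\max\{0,y-\delta\}$ for a sufficiently small $\delta>0$.

Inclusions of this kind pass to fixed points. Suppose that monotone maps $F$ and $H$ satisfy ${\downarrow}F(y)\subseteq H({\downarrow}y)$ for all $y$. Then ${\downarrow}\nu F$ is a post-fixed point of $H$, so ${\downarrow}\nu F\subseteq\nu H$. Also, ${\downarrow}\mu F\subseteq\mu H$ by transfinite induction, since ${\downarrow}$ turns suprema into unions. Applying this to the $d$ fixed points in turn shows that Max wins from every position in ${\downarrow}\operatorname{val}\Psi$.

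Fix a winning strategy from $(s,r)$, where $s$ is the last state of $g$. Put $u(g)=r$. For each live $h$, let $u(h\cdot)$ be the vector that this strategy chooses after the play corresponding to $h$. Let $u$ be zero elsewhere. The rules of the game give the required inequality. Infinite live paths correspond to infinite plays consistent with the strategy, so they are in $W$. ∎
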